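\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip,fullpage,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\twonorm}[1]{\lVert#1\rVert_2}
\newcommand{\onenorm}[1]{\lVert#1\rVert_1}
\newcommand{\fnorm}[1]{\lVert#1\rVert_F}
\newcommand{\snorm}[1]{\lVert#1\rVert_{(s)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offd}{offd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of concentration for matrix-variate data\\ with missing values}
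\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=B^{1/2}ZA^{1/2}$, where $Z$ has independent subgaussian entries, and suppose that each entry in column $k$ of $X$ is observed with probability $p_k$. Zhou proved that an unbiased estimator of $B$ concentrates uniformly over nearly sparse directions. We give a short proof of this theorem. It consists of one moment generating function estimate, an observation on matrices with a single positive eigenvalue, and a standard net. The resulting bound is stronger than the original. It needs no lower bound on the sample size, and it involves neither the entrywise absolute value of $B$ nor the ratio between the extreme diagonal entries of $A$. For well-conditioned $B$, restricted eigenvalue conditions therefore hold at an effective sample size that is linear in the sparsity, up to the usual logarithm.
\end{abstract}

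\section{Introduction}
\label{sec::intro}
This paper concerns covariance estimation from a single $n\times m$ data matrix $X$ that has correlated rows, correlated columns, and missing entries. One may think of $n$ stations that report at $m$ time points, with a chance of reporting that changes over time. The observation is
\[
\X=U\circ X,\qquad X=B^{1/2}ZA^{1/2},
\]
where $U$ is a random matrix of zeros and ones and $\circ$ is the entrywise product. The target is the covariance $B$ between the rows.

Rescaling the entries of $\X\X^T$ gives an unbiased estimator $\tB$ of $B$~\cite{Zhou19}. The main theorem of Zhou~\cite[Theorem~3.1]{Zhou24} bounds $|q^T(\tB-B)q|$ simultaneously for all $q$ with $\twonorm{q}\le1$ and $\onenorm{q}\le\sqrt s$. Bounds of this kind yield restricted eigenvalue (RE) conditions, on which the estimation of $B^{-1}$ in~\cite{Zhou24} rests.

\subsection{Our approach and contributions}
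Given $U$, the quantity $q^T\tB q$ is a quadratic form in the entries of $Z$, so the Hanson--Wright inequality applies to it. The difficulty is that the trace and the Frobenius norm of its coefficient matrix depend on $U$, and they must be controlled with the right dependence on the sampling rates.

The proof in~\cite{Zhou24} treats the diagonal of $\tB$ separately, using results from~\cite{Zhou19}. For the remaining part, it expands the squared Frobenius norm into polynomials of degrees two, three and four in the entries of $U$, and bounds the mean and the deviation of each uniformly in $q$. The trace requires a further inequality, for quadratic forms in non-centered Bernoulli variables.

We keep the conditioning on $U$ and replace these steps by two observations.

{\bf [a]} The squared Frobenius norm is at most a sum with one term for each column of $U$; see~\eqref{eq::H}. The trace is such a sum too. For fixed $q$, the Hanson--Wright bound on the conditional moment generating function is then a product of independent factors, and we simply take its expectation.

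{\bf [b]} The matrix attached to one column has nonnegative trace and at most one positive eigenvalue. Its contribution to the trace is therefore at most its Frobenius norm, for every value of the mask; see Lemma~\ref{lemma::trace}.

The only moments of the mask that we compute are $\E\, U_{ik}U_{jk}$, which already appear in the definition of $\tB$. The diagonal needs no separate treatment. We never replace the entries of $B$ by their absolute values, and this is why the bound improves.

{\bf Organization.}
Section~\ref{sec::method} sets up the model, and Section~\ref{sec::theory} states the results. Section~\ref{sec::forms} establishes {\bf [a]} and {\bf [b]}. The proof of the main theorem is completed in Section~\ref{sec::mainproof}, and the corollaries are proved in Section~\ref{sec::coroproof}. We use two textbook facts, whose proofs are included in the appendix so that the paper is self-contained.

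\subsection{Related work}
The closest work is~\cite{Zhou24}, which contains the only earlier proof of the theorem that we know. The model, the estimators, and the plan of conditioning on the mask come from~\cite{Zhou19,Zhou24}. For autoregressive data with missing entries, Jalali and Willett~\cite{JW18} also work with quadratic forms whose coefficients depend on the mask. Averaging a conditional moment generating function over Bernoulli variables is familiar from the sparse Hanson--Wright inequality of~\cite{Zhou19}. See~\cite{PWL22,HWZ24,DHWZ25} for later inequalities of that type.

For independent columns, covariance estimation with missing values is studied in~\cite{LW12,Lou14,KZ20,Abd24}. In that setting, Dai, He, Wang and Zhu~\cite[Section~2.1]{DHWZ25} bound the error over sparse vectors for row-dependent sampling rates and heavier tails. Their bound is stated in terms of the analogue of our matrices $W_k$ in~\eqref{eq::W}. Abdalla~\cite{Abd24} points out that the sharp dependence on the sampling rate is delicate because the off-diagonal form is indefinite. Lemma~\ref{lemma::trace} is how we handle that issue. These results do not cover a general column covariance $A$.

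\subsection{Definitions and notations}
For a matrix $H$, we write $\twonorm{H}$ and $\fnorm{H}$ for its operator and Frobenius norms, and $\diag(H)$ and $\offd(H)$ for its diagonal and off-diagonal parts. Its principal submatrix on an index set $J$ is $H_{J,J}$. For a vector $v$, the diagonal matrix with entries $v_i$ is $\diag(v)$. The symbols $\oslash$, $\otimes$ and $\preceq$ stand for entrywise division, the Kronecker product and the semidefinite order, while $\vee$ and $\wedge$ stand for maximum and minimum. For an integer $1\le s\le n$ and a symmetric $n\times n$ matrix $\Delta$, put
\[
\snorm{\Delta}=\sup\big\{|q^T\Delta q|:\ \twonorm{q}\le1,\ \onenorm{q}\le\sqrt s\big\}.
\]
This equals $\twonorm{\Delta}$ when $s=n$. Finally, let $\phi(x)=\sqrt x\vee x$. This function is increasing, and $\phi(cx)\le c\,\phi(x)$ for $c\ge1$.

\section{The model and the method}
\label{sec::method}
We work in the setting of~\cite[Definitions~2.1 and~2.2]{Zhou24}.

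\begin{definition}[Model]
\label{def::model}
Let $A=(a_{k\ell})\in\R^{m\times m}$ and $B=(b_{ij})\in\R^{n\times n}$ be positive definite. Let $Z\in\R^{n\times m}$ have independent entries with
\[
\E Z_{ik}=0,\qquad \E Z_{ik}^2=1,\qquad \E\exp(Z_{ik}^2/K^2)\le2.
\]
Let $U\in\{0,1\}^{n\times m}$ be independent of $Z$ and have independent entries with $\E U_{ik}=p_k$, where the $p_k$ are not all zero. Set $X=B^{1/2}ZA^{1/2}$ and $\X=U\circ X$. The $k$th columns of $X$, $U$ and $ZA^{1/2}$ are denoted by $x^k$, $u^k$ and $y^k$, so that $x^k=B^{1/2}y^k$.
\end{definition}

In~\cite{Zhou24}, the subgaussian constant $K$ is treated as an absolute constant. We keep track of it. Jensen's inequality shows that $K\ge1$.

\begin{definition}[Oracle estimator and effective sample size]
\label{def::est}
Let $\mu_r=\sum_k a_{kk}p_k^r$ for $r=1,2$, so that $0<\mu_2\le\mu_1$. Define
\begin{equation}
\label{eq::M}
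\M_{ij}=\sum_{k=1}^m a_{kk}\,\E\, u^k_iu^k_j=
\begin{cases}\mu_1,& i=j,\\ \mu_2,& i\ne j,\end{cases}
\qquad
\tB=\X\X^T\oslash\M,
\qquad
N=\frac{\mu_2}{\twonorm{A}}.
\end{equation}
\end{definition}

Since $\E\, x^k_ix^k_j=a_{kk}b_{ij}$, we have $\E\tB=B$.

\subsection{Preliminary results}
The first fact is the classical Hanson--Wright inequality~\cite{HW71,RV13}, written as a bound on the moment generating function.

\begin{lemma}[Hanson--Wright inequality]
\label{lemma::HW}
Let $z\in\R^{mn}$ be obtained by stacking the columns of $Z$, and let $L=32K^2$. Every deterministic symmetric matrix $H$ with $\twonorm{H}\le1/L$ satisfies
\[
\E\exp(z^THz)\le\exp\big(\tr H+L^2\fnorm{H}^2\big).
\]
\end{lemma}

The second fact combines the usual reduction to sparse vectors~\cite{CRT06,LW12,PV13} with a volumetric net~\cite[Chapter~4]{Vers18}. The same two steps are used in~\cite{Zhou24}.

\begin{lemma}[Net]
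\label{lemma::net}
For each integer $1\le s\le n$ there is a set $\Pi$ of unit vectors in $\R^n$, with $\log|\Pi|\le7s\log(en/s)$, such that $\snorm{\Delta}\le8\max_{q\in\Pi}|q^T\Delta q|$ for every symmetric $\Delta$.
\end{lemma}

\section{The main theorems}
\label{sec::theory}

\begin{theorem}[Error bound for $\tB$]
\label{thm::main}
There is an absolute constant $C_0\ge1$ with the following property. In the setting of Definitions~\ref{def::model} and~\ref{def::est}, for every integer $1\le s\le n$ and every $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}
\label{eq::main}
\frac{\snorm{\tB-B}}{\twonorm{B}}\le\delta(s,t):=C_0K^2\,\phi\Big(\frac{s\log(en/s)+t}{N}\Big).
\end{equation}
\end{theorem}

The statement of Zhou's theorem needs four more quantities. For $0<\ve<1/2$, let
\begin{gather*}
\eta_A=\Big(\frac{\max_k a_{kk}}{\min_k a_{kk}}\Big)^{1/2},\qquad
\psi_B(d)=\max_{|J|=d}\frac{\twonorm{(|b_{ij}|)_{i,j\in J}}}{\twonorm{B}},\\
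r_{\offd}(s)=\Big(\frac{s\log(3en/(s\ve))}{N}\Big)^{1/2},\qquad
\ell_{s,n}=\frac{\log(n\vee m)}{\log(3en/(s\ve))}.
\end{gather*}

\begin{theorem}[{Zhou~\cite[Theorem~3.1]{Zhou24}}]
\label{thm::zhou}
There are constants $c,c',C_1,C_2,C_4>1$, depending at most on $K$, for which the following holds. Let $1\le s\le n$ and $d=2s\wedge n$, and assume that
\begin{equation}
\label{eq::baseline}
N\ge C_4\,\eta_A^2\,(\psi_B(d)\vee1)\,s\log(n\vee m).
\end{equation}
Then the bound
\begin{equation}
\label{eq::zhou}
\frac{\snorm{\tB-B}}{\twonorm{B}}\le C_1\eta_A\,r_{\offd}(s)\,\ell_{s,n}^{1/2}+C_2\,r_{\offd}^2(s)\,\psi_B(d)
\end{equation}
fails with probability at most $c'(n\vee m)^{-4}+4\exp\big(-cs\log(3en/(s\ve))\big)$.
\end{theorem}

{\bf Remarks.}
We deduce Theorem~\ref{thm::zhou} from Theorem~\ref{thm::main} by taking $t=4\log(n\vee m)$. The deduction shows that the second term of~\eqref{eq::zhou} can be deleted, as can every remaining factor $\eta_A$ or $\psi_B$ and the second term of the failure probability.

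Taking $s=n$ in~\eqref{eq::main} gives $\twonorm{\tB-B}\le C_0K^2\twonorm{B}\,\phi((n+t)/N)$. This contains the operator norm bound of~\cite[Theorem~3.9]{Zhou24}.

The gain from removing $\psi_B$ can be polynomial. Let $n\ge2$ be a power of two, let $S$ be the symmetric Hadamard matrix of Sylvester, and put $B=I+S/(2\sqrt n)$. The eigenvalues of $B$ are $1/2$ and $3/2$. All its entries have absolute value at least $1/(2\sqrt n)$, so $\psi_B(n)\ge\sqrt n/3$. For $s=n$, condition~\eqref{eq::baseline} thus requires $N$ to be at least of order $n^{3/2}\log(n\vee m)$. In contrast, \eqref{eq::main} gives a small relative error once $N$ is a large multiple of $n$.

\subsection{The restricted eigenvalue conditions}
Let $\kappa_B=\lambda_{\max}(B)/\lambda_{\min}(B)$. The next result has the conclusion of~\cite[Theorem~3.3]{Zhou24}, under a sample size condition free of $\eta_A$ and $\psi_B$.

\begin{corollary}
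\label{coro::RE}
If $N\ge(3C_0K^2\kappa_B)^2\,(s\log(en/s)+t)$, then with probability at least $1-2e^{-t}$, all $q\in\R^n$ satisfy
\begin{align*}
q^T\tB q&\ge\tfrac58\lambda_{\min}(B)\twonorm{q}^2-\tfrac{3}{8s}\lambda_{\min}(B)\onenorm{q}^2,\\
q^T\tB q&\le\big(\lambda_{\max}(B)+\tfrac38\lambda_{\min}(B)\big)\twonorm{q}^2+\tfrac{3}{8s}\lambda_{\min}(B)\onenorm{q}^2.
\end{align*}
\end{corollary}

\subsection{Error bounds for the plug-in estimator}
Let $n\ge2$, and let $n_k=\sum_iu^k_i$ count the observed entries in column $k$. The data-driven estimator of~\cite{Zhou24}, which we call $\hB$, is obtained from $\tB$ by replacing $\mu_1$ and $\mu_2$ with
\[
\widehat\mu_1=\frac1n\sum_{k=1}^m\twonorm{u^k\circ x^k}^2
\qquad\text{and}\qquad
\widehat\mu_2=\frac1n\sum_{k=1}^m\frac{n_k-1}{n-1}\twonorm{u^k\circ x^k}^2.
\]
It has the same rate as $\tB$; compare~\cite[Theorem~3.8(c) and Corollary~3.10]{Zhou24}.

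\begin{corollary}
\label{coro::plugin}
If $\tr B=n$ and $\delta(s,t)\le1/2$, then $\snorm{\hB-B}\le10\,\delta(s,t)\twonorm{B}$ with probability at least $1-6e^{-t}$.
\end{corollary}

\section{Randomized quadratic forms}
\label{sec::forms}
We begin with observation {\bf [a]}. The vectors $y^k$ are dependent, but a sum of quadratic forms in them obeys a Bernstein inequality as long as the coefficient matrices are independent.

\begin{proposition}
\label{prop::block}
Assume that $\twonorm{A}=1$. Let $V_1,\dots,V_m$ be random symmetric $n\times n$ matrices such that $V_1,\dots,V_m,Z$ are independent. Suppose that $w_k=\fnorm{V_k}\vee|\tr V_k|$ satisfies
\begin{equation}
\label{eq::w}
\max_k w_k\le\frac1N\qquad\text{and}\qquad\sum_k a_{kk}\,\E w_k^2\le\frac1N.
\end{equation}
Then $Q=\sum_k(y^k)^TV_k\,y^k$ satisfies $\PP\big(|Q-\E Q|>5L\,\phi(t/N)\big)\le2e^{-t}$ for all $t>0$.
\end{proposition}

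\begin{proof}
Stacking $y^1,\dots,y^m$ gives the vector $Rz$, where $R=A^{1/2}\otimes I_n$. Hence $Q=z^THz$ with $H=RDR$, where $D$ is block diagonal with blocks $V_1,\dots,V_m$. We have $\twonorm{R}=1$, and the $k$th diagonal block of $R^2$ is $a_{kk}I_n$. Therefore $\twonorm{H}\le1/N$, and
\begin{equation}
\label{eq::H}
\tr H=\sum_k a_{kk}\tr V_k,\qquad
\fnorm{H}^2\le\fnorm{DR}^2=\tr(R^2D^2)=\sum_k a_{kk}\fnorm{V_k}^2.
\end{equation}
Let $|\lambda|\le N/(2L)$. Applying Lemma~\ref{lemma::HW} to $\lambda H$, conditionally on $D$, gives
\[
\E\big[e^{\lambda Q}\mid D\big]\le\prod_k e^{Y_k},
\qquad\text{where}\quad Y_k=a_{kk}\big(\lambda\tr V_k+L^2\lambda^2w_k^2\big).
\]
The $Y_k$ are independent. Since $a_{kk}\le1\le L$ and $L|\lambda|w_k\le1/2$, we have $|Y_k|\le2a_{kk}L|\lambda|w_k\le1$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ now yields
\[
\log\E e^{\lambda Q}\le\sum_k\big(\E Y_k+\E Y_k^2\big)
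\le\lambda\,\E\tr H+5L^2\lambda^2\sum_k a_{kk}\,\E w_k^2
\le\lambda\,\E Q+\frac{5L^2\lambda^2}{N}.
\]
Take $\lambda=(\sqrt{tN}\wedge N)/(2L)$ and apply Markov's inequality to $e^{\pm\lambda(Q-\E Q)}$. Outside an event of probability at most $2e^{-t}$,
\[
|Q-\E Q|\le\frac{5L^2\lambda}{N}+\frac t\lambda\le\frac52L\sqrt{t/N}+2L\,\phi(t/N)\le5L\,\phi(t/N).\qedhere
\]
\end{proof}

In general, the trace of an $n\times n$ matrix can be $\sqrt n$ times its Frobenius norm. Observation {\bf [b]} is that no such loss occurs for the matrices we need.

\begin{lemma}
\label{lemma::trace}
Let $v\in\R^n$ and $W=vv^T\oslash\M$. If $0\preceq B\preceq I$, then $|\tr(BW)|\le\fnorm{W}$.
\end{lemma}

\begin{proof}
Since $\mu_2\le\mu_1$, the matrix
\[
W=\frac{vv^T}{\mu_2}-\Big(\frac1{\mu_2}-\frac1{\mu_1}\Big)\diag(v)^2
\]
has a nonpositive quadratic form on $v^\perp$. It therefore has at most one positive eigenvalue. Let $W=W_+-W_-$ be its spectral decomposition into positive and negative parts. As $\tr W=\twonorm{v}^2/\mu_1\ge0$, we get $\tr W_-\le\tr W_+\le\fnorm{W}$. Thus $\tr(BW_+)$ and $\tr(BW_-)$ both lie in $[0,\fnorm{W}]$, and $\tr(BW)$ is their difference.
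\end{proof}

\section{Proofs}

\subsection{Proof of Theorems~\ref{thm::main} and~\ref{thm::zhou}}
\label{sec::mainproof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Neither side of~\eqref{eq::main} changes when $A$ or $B$ is multiplied by a positive number. We may thus assume that $\twonorm{A}=\twonorm{B}=1$, and then $\M_{ij}\ge\mu_2=N$ for all $i,j$. For a fixed unit vector $q$,
\begin{equation}
\label{eq::W}
q^T\tB q=\sum_k(x^k)^TW_k\,x^k,\qquad\text{where}\quad W_k=(u^k\circ q)(u^k\circ q)^T\oslash\M.
\end{equation}
This is the variable $Q$ of Proposition~\ref{prop::block} for $V_k=B^{1/2}W_kB^{1/2}$, which depends only on $u^k$. We have $\fnorm{V_k}\le\fnorm{W_k}$, and Lemma~\ref{lemma::trace} gives $|\tr V_k|\le\fnorm{W_k}$. Hence
\[
w_k^2\le\fnorm{W_k}^2=\sum_{i,j}\frac{q_i^2q_j^2\,u^k_iu^k_j}{\M_{ij}^2}\le\frac1{N^2}.
\]
By the definition~\eqref{eq::M} of $\M$, the same formula gives
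\[
\sum_k a_{kk}\,\E w_k^2\le\sum_{i,j}\frac{q_i^2q_j^2}{\M_{ij}^2}\sum_k a_{kk}\,\E\, u^k_iu^k_j=\sum_{i,j}\frac{q_i^2q_j^2}{\M_{ij}}\le\frac1N.
\]
So~\eqref{eq::w} holds. Apply Proposition~\ref{prop::block}, with $t+\log|\Pi|$ in place of $t$, to each $q$ in the set $\Pi$ of Lemma~\ref{lemma::net}. By the union bound, with probability at least $1-2e^{-t}$,
\[
\snorm{\tB-B}\le40L\,\phi\Big(\frac{7s\log(en/s)+t}{N}\Big).
\]
This proves~\eqref{eq::main} with $C_0=40\cdot32\cdot7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::zhou}]
Take $c=c'=C_2=C_4=2$ and $C_1=7C_0K^2$. The claim is vacuous if $n=m=1$. Otherwise $\Lambda=\log(n\vee m)\ge1/2$, and $t=4\Lambda$ satisfies $s\log(en/s)+t\le7s\Lambda$. Since $\eta_A\ge1$, condition~\eqref{eq::baseline} implies $s\Lambda\le N$. By Theorem~\ref{thm::main}, with probability at least $1-2(n\vee m)^{-4}$,
\[
\frac{\snorm{\tB-B}}{\twonorm{B}}\le7C_0K^2\sqrt{\frac{s\Lambda}{N}}=C_1\,r_{\offd}(s)\,\ell_{s,n}^{1/2}.
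\]
This is at most the right side of~\eqref{eq::zhou}.
\end{proof}

\subsection{Proof of Corollaries~\ref{coro::RE} and~\ref{coro::plugin}}
\label{sec::coroproof}

\begin{proof}[Proof of Corollary~\ref{coro::RE}]
The condition on $N$ gives $\delta(s,t)\twonorm{B}\le\lambda_{\min}(B)/3$. Divide $q\ne0$ by $\twonorm{q}\vee(\onenorm{q}/\sqrt s)$ and apply~\eqref{eq::main}. This shows that
\[
|q^T(\tB-B)q|\le\tfrac13\lambda_{\min}(B)\big(\twonorm{q}^2+\onenorm{q}^2/s\big),
\]
and both inequalities follow because $1/3<3/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro::plugin}]
Rescale $A$ so that $\twonorm{A}=1$, and write $\delta=\delta(s,t)$. For $r=1,2$ we have $\widehat\mu_r=\sum_k(x^k)^TG_{r,k}\,x^k$, where
\[
G_{1,k}=\frac1n\diag(u^k),\qquad G_{2,k}=\frac{n_k-1}{n-1}\,G_{1,k}.
\]
These matrices satisfy $0\preceq G_{r,k}\preceq I/n$ and $\E G_{r,k}=p_k^rI/n$. Fix $r$ and put $V_k=B^{1/2}G_{r,k}B^{1/2}/\mu_r$. This matrix is positive semidefinite, so $w_k=\tr V_k$. Since $\tr B=n$, we have $w_k\le1/\mu_r\le1/N$ and $\sum_k a_{kk}\E w_k=1$. Thus~\eqref{eq::w} holds, and $Q=\widehat\mu_r/\mu_r$ has mean one. By Proposition~\ref{prop::block} and Theorem~\ref{thm::main}, with probability at least $1-6e^{-t}$, both~\eqref{eq::main} and $|\widehat\mu_r/\mu_r-1|\le\delta$ for $r=1,2$ hold.

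On this event, $\alpha_r=\mu_r/\widehat\mu_r$ satisfies $|\alpha_r-1|\le2\delta$, and
\[
\hB-\tB=(\alpha_2-1)\tB+(\alpha_1-\alpha_2)\diag(\tB).
\]
Testing on coordinate vectors shows that $\snorm{\diag(\tB)}\le\snorm{\tB}$, and the latter is at most $\frac32\twonorm{B}$. Hence $\snorm{\hB-\tB}\le9\delta\twonorm{B}$. Adding~\eqref{eq::main} finishes the proof.
\end{proof}

\section{Conclusion}
The proof is short because it fixes a direction first and then averages over the data and the mask together. The mask never has to be controlled in all directions at once.

Independence within a column of $U$ was used in Theorem~\ref{thm::main} only to evaluate $\M$. For $n\ge2$, the same proof applies to any mask that is independent of $Z$ and has independent columns in $\{0,1\}^n$, provided that $\sum_k a_{kk}\E\, u^k_iu^k_j$ takes one value $\mu_1$ for $i=j$ and one value $\mu_2>0$ for $i\ne j$. The inequality $\mu_2\le\mu_1$ is then automatic. Examples are masks that delete whole columns, and masks that reveal a uniformly random subset of prescribed size in each column. We have not revisited the entrywise bounds or the analysis of the inverse covariance estimator in~\cite{Zhou24}.

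\appendix
\section{Proofs of the preliminary results}
Neither argument below is new. The first follows Ziemann~\cite{Zie25}, with scalar estimates as in~\cite[Chapter~2]{Vers18}.

\begin{proof}[Proof of Lemma~\ref{lemma::HW}]
Put $\xi=z/K$, so that $\E e^{\xi_i^2}\le2$. We first check that
\begin{equation}
\label{eq::scalar}
\E e^{\theta\xi_i}\le e^{\theta^2}\quad(\theta\in\R),
\qquad
\E e^{\theta\xi_i^2}\le e^{\theta\E\xi_i^2+\theta^2}\quad(|\theta|\le1).
\end{equation}
For $|\theta|\le1$, the first bound follows from $e^y\le y+e^{y^2}$ and Jensen's inequality. For $|\theta|>1$, it follows from $2\theta\xi_i\le\theta^2+\xi_i^2$. For the second bound, expand the exponential. The terms of order at least two have total expectation at most $\theta^2(\E e^{\xi_i^2}-1)\le\theta^2$.

Write $K^2H=G_d+G_o$ as the sum of its diagonal and off-diagonal parts. Then $\twonorm{G_d}\le1/32$ and $\twonorm{G_o}\le1/16$. The second bound in~\eqref{eq::scalar} gives
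\[
\E\exp(2\xi^TG_d\,\xi)\le\exp\big(2\tr H+4\fnorm{G_d}^2\big).
\]
The form $\xi^TG_o\xi$ is affine in each coordinate. By the first bound in~\eqref{eq::scalar}, its exponential moments do not decrease when we replace the $\xi_i$ one at a time by $\sqrt2g_i$, where the $g_i$ are independent standard normal variables. The eigenvalues $\nu_i$ of $G_o$ sum to zero, and $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. Hence
\[
\E\exp(2\xi^TG_o\xi)\le\E\exp(4g^TG_og)=\prod_i(1-8\nu_i)^{-1/2}\le\exp\big(32\fnorm{G_o}^2\big).
\]
By the Cauchy--Schwarz inequality, $\E\exp(z^THz)\le\exp(\tr H+16K^4\fnorm{H}^2)$, and $16K^4\le L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma::net}]
Let $\twonorm{q}\le1$ and $\onenorm{q}\le\sqrt s$. Write $q=q^{(1)}+q^{(2)}+\cdots$, where $q^{(1)}$ keeps the $s$ coordinates of largest magnitude, $q^{(2)}$ keeps the next $s$, and so on. Then $\twonorm{q^{(l+1)}}\le\onenorm{q^{(l)}}/\sqrt s$, so $\sum_l\twonorm{q^{(l)}}\le2$. Any two pieces are supported in a common set of size $d=2s\wedge n$. Therefore
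\[
|q^T\Delta q|\le4\max_{|J|=d}\twonorm{\Delta_{J,J}}.
\]
For each such $J$, choose a maximal $1/4$-separated subset $\Pi_J$ of the unit sphere of $\R^J$. It is a $1/4$-net, and $|\Pi_J|\le9^d$ by comparison of volumes. Moving a unit vector of $\R^J$ to a nearest point of $\Pi_J$ changes the quadratic form by at most $\twonorm{\Delta_{J,J}}/2$. Thus $\twonorm{\Delta_{J,J}}\le2\max_{v\in\Pi_J}|v^T\Delta v|$. Take $\Pi=\bigcup_J\Pi_J$. Since $s\le d\le2s$,
\[
\log|\Pi|\le d\log(9en/d)\le2s\log(9en/s)\le7s\log(en/s).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abd24}
\textsc{Abdalla, P.} (2024).
Covariance estimation under missing observations and $L_4$--$L_2$ moment equivalence.
\textit{Electronic Journal of Statistics} \textbf{18}. arXiv:2305.12981.

\bibitem{CRT06}
\textsc{Cand\`es, E.}, \textsc{Romberg, J.} and \textsc{Tao, T.} (2006).
Stable signal recovery from incomplete and inaccurate measurements.
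\textit{Comm. Pure Appl. Math.} \textbf{59} 1207--1223.

\bibitem{DHWZ25}
\textsc{Dai, G.}, \textsc{He, Y.}, \textsc{Wang, K.} and \textsc{Zhu, Y.} (2025).
A note on the improved sparse Hanson--Wright inequalities.
arXiv:2505.20799.

\bibitem{HW71}
\textsc{Hanson, D. L.} and \textsc{Wright, F. T.} (1971).
A bound on tail probabilities for quadratic forms in independent random variables.
\textit{Ann. Math. Statist.} \textbf{42} 1079--1083.

\bibitem{HWZ24}
\textsc{He, Y.}, \textsc{Wang, K.} and \textsc{Zhu, Y.} (2024).
Sparse Hanson--Wright inequalities with applications.
arXiv:2410.15652.

\bibitem{JW18}
\textsc{Jalali, A.} and \textsc{Willett, R.} (2018).
Missing data in sparse transition matrix estimation for sub-Gaussian vector autoregressive processes.
arXiv:1802.09511.

\bibitem{KZ20}
\textsc{Klochkov, Y.} and \textsc{Zhivotovskiy, N.} (2020).
Uniform Hanson--Wright type concentration inequalities for unbounded entries via the entropy method.
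\textit{Electronic Journal of Probability} \textbf{25}. arXiv:1812.03548.

\bibitem{LW12}
\textsc{Loh, P.} and \textsc{Wainwright, M.} (2012).
High-dimensional regression with noisy and missing data: Provable guarantees with nonconvexity.
\textit{Annals of Statistics} \textbf{40} 1637--1664.

\bibitem{Lou14}
\textsc{Lounici, K.} (2014).
High-dimensional covariance matrix estimation with missing observations.
\textit{Bernoulli} \textbf{20} 1029--1058.

\bibitem{PWL22}
\textsc{Park, S.}, \textsc{Wang, X.} and \textsc{Lim, J.} (2022).
Sparse Hanson--Wright inequality for a bilinear form of sub-Gaussian variables.
arXiv:2209.05685.

\bibitem{PV13}
\textsc{Plan, Y.} and \textsc{Vershynin, R.} (2013).
One-bit compressed sensing by linear programming.
\textit{Comm. Pure Appl. Math.} \textbf{66} 1275--1297.

\bibitem{RV13}
\textsc{Rudelson, M.} and \textsc{Vershynin, R.} (2013).
Hanson--Wright inequality and sub-gaussian concentration.
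\textit{Electronic Communications in Probability} \textbf{18} 1--9.

\bibitem{Vers18}
\textsc{Vershynin, R.} (2018).
\textit{High-Dimensional Probability: An Introduction with Applications in Data Science}.
Cambridge University Press.

\bibitem{Zhou19}
\textsc{Zhou, S.} (2019).
Sparse Hanson--Wright inequalities for subgaussian quadratic forms.
\textit{Bernoulli} \textbf{25} 1603--1639.

\bibitem{Zhou24}
\textsc{Zhou, S.} (2024).
Concentration of measure bounds for matrix-variate data with missing values.
\textit{Bernoulli} \textbf{30}(1). arXiv:2008.03244. Statement numbers refer to the arXiv version with this title.

\bibitem{Zie25}
\textsc{Ziemann, I.} (2025).
An elementary proof of the Hanson--Wright inequality.
arXiv:2509.00881.

\end{thebibliography}
\end{document}
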